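\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\bk}{\mathbf k}
\newcommand{\bff}{\mathbf f}
\newcommand{\one}{\mathbf 1}
\newcommand{\HS}{{\rm HS}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
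\DeclareMathOperator{\ad}{ad}

\title[Optimal probabilistic Weyl laws]
{The optimal remainder in the probabilistic Weyl law for quantized tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For small Gaussian perturbations of a quantized function on the
$2n$-dimensional torus we find the optimal exponent in the remainder of the
Weyl law, for every value of the exponent in the volume condition of
Christiansen and Zworski. The answer is the piecewise linear function
\eqref{eq:beta}. It exceeds the exponents of Christiansen--Zworski and of
Vogel throughout the range.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}
\label{int}

Hager and Sj\"ostrand \cite{HS} showed that a small random perturbation
restores the Weyl law for non-self-adjoint semiclassical operators.
Christiansen and Zworski \cite{CZ} proved such a law for quantized tori, with
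a power saving in the remainder, and Vogel \cite{V2} improved the power. Here
we determine the best possible power.

Let $\TT^{2n}=\RR^{2n}/\ZZ^{2n}$ and let
$C^\infty(\TT^{2n})\ni f\mapsto f_N\in M_{N^n}(\CC)$ be the quantization used
in \cite{CZ} and recalled in \S\ref{basic}. Let $Q_N$ be an $N^n\times N^n$
matrix with independent standard complex Gaussian entries. For $1<\kappa\le2$
put
\begin{equation}\label{eq:beta}
\beta_*(\kappa)=\min_{k=2,3,\dots}\frac{\max\big(1,\,k(\kappa-1)\big)}{k+1}.
\end{equation}
Thus $\beta_*(\kappa)=\frac23(\kappa-1)$ for $\kappa\ge\frac32$, and
\[
\beta_*(\kappa)=\min\Big(\frac{k(\kappa-1)}{k+1},\frac1k\Big)
\quad\text{for}\quad \frac1k\le\kappa-1\le\frac1{k-1},\quad k=3,4,\dots
\]

\begin{thm}\label{t:1}
Let $f\in C^\infty(\TT^{2n})$ and let $\Omega\subset\CC$ be a bounded open set
with smooth boundary. Assume that for some $1<\kappa\le2$
\begin{equation}\label{eq:cond}
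\vol\{w\in\TT^{2n}:|f(w)-z|\le t\}=\cO(t^\kappa),
\end{equation}
uniformly for $z$ in a neighbourhood of $\partial\Omega$. If $p\ge n/2+1$ and
$\beta<\beta_*(\kappa)$, then
\begin{equation}\label{eq:tm}
\EE\,\big|\Spec(f_N+N^{-p}Q_N)\cap\Omega\big|
=N^n\vol f^{-1}(\Omega)+\cO(N^{n-\beta}).
\end{equation}
If $n=1$ and $\kappa>3/2$, then \eqref{eq:tm} holds for every $\beta<1$. In
all other cases the estimate also holds without the expectation, with
probability $1-\cO(N^{-\infty})$, and hence almost surely.
\end{thm}

\begin{thm}\label{t:2}
Let $1<\kappa\le2$ and $\beta>\beta_*(\kappa)$. There are $n$ and
$f\in C^\infty(\TT^{2n})$ with the following property. For each $p\ge n+1/2$
there is a bounded simply connected domain $\Omega$ with smooth boundary,
independent of $N$, for which \eqref{eq:cond} holds and \eqref{eq:tm} fails.
One can take any $n\ge1$ if $\kappa=1+1/k$, $k=2,3,\dots$, and any $n\ge2$ if
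$\kappa=2$.
\end{thm}

\noindent{\bf Remark.}
We do not treat the endpoint $\beta=\beta_*(\kappa)$. Outside the cases listed
in Theorem \ref{t:2}, the dimension in the examples depends on $\kappa$ and
$\beta$, and a larger exponent may be available in a given dimension. For
$n=1$ only the values $\kappa=1+1/k$ occur (Lemma \ref{l:one}).

\medskip

The theorem of \cite{CZ} is \eqref{eq:tm} for $p>n+1/2$ and
$\beta<(\kappa-1)/(\kappa+1)$. The best earlier bound known to us is that of
\cite{V2}, which gives $\beta<(\kappa-1)/2$ with probability
$1-\cO(N^{-\infty})$. (The $\kappa$ of that paper is half of ours.) The
thresholds compare as follows:
\[
\begin{array}{c|ccc}
 & \kappa=4/3 & \kappa=3/2 & \kappa=2\\ \hline
\text{Christiansen--Zworski} & 1/7 & 1/5 & 1/3\\
\text{Vogel} & 1/6 & 1/4 & 1/2\\
\beta_*(\kappa) & 1/4 & 1/3 & 2/3
\end{array}
\]
For the Scottish flag symbol $\cos2\pi x+i\cos2\pi\xi$ and the discs
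$|z|<R<1$ considered in \cite{CZ}, Theorem \ref{t:1} gives the expected number
of eigenvalues up to $\cO(N^\epsilon)$.

In other respects \cite{V2} is more general than Theorem \ref{t:1}. It allows
Lipschitz boundaries, other ensembles and more coupling constants, and it
proves the conjecture of \cite{CZ} on almost sure weak convergence. That work
has been extended to K\"ahler manifolds by Oltman \cite{Ol}, to rough symbols
by No\"el \cite{No}, and to diagonal perturbations by Bertoni \cite{Be}.

The form of \eqref{eq:beta} is suggested by the symbols
$\xi_1+i(x_1^k+G(x_2,\dots,x_n))$, for which $\kappa\ge1+1/k$. With
$h\sim1/N$, one expects the Weyl law to break down at the subelliptic scale
$h^{k/(k+1)}$ of Dencker, Sj\"ostrand and Zworski \cite{DSZ}. A strip of that
width along $\partial\Omega$ can carry the mass $h^{k(\kappa-1)/(k+1)}$. For a
one-dimensional model with $k=2$, the breakdown near the boundary of the range
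of the symbol was described in detail in \cite{V1}.

The difficulty is that these scales lie below $h^{1/2}$, where the symbol
classes of \cite{CZ,HS,V2} stop. In \S\ref{qot} we use instead functions of
$\Re f_N$, $\Im f_N$ and their iterated commutators. In \S\ref{rmt} we compare
Gaussian determinants with deterministic ones. There are then two arguments.
The first, in \S\ref{rank}, is sharp for $\kappa\le3/2$. It replaces the
perturbation by one of small rank and estimates the rank of the spectral
projection directly. The second, in \S\ref{det}, is sharp for $\kappa\ge3/2$.
It uses a virial identity to show that the singular values of $f_N-z$ move
slowly with $z$ where $\{f,\bar f\}$ is not small. The two are combined in
\S\ref{pot}, and the examples are in \S\ref{opt}.

Throughout we write
\[
h=\frac1{2\pi N},\quad d=N^n,\quad \tau=\frac1d\tr,\quad \delta=N^{-p},\quad
A=f_N,\quad M=A+\delta Q_N,\quad \mu=f_*\vol.
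\]
The normalized eigenvalue counting measure of a matrix $T$ is $\mu_T$, and
$\cL$ is Lebesgue measure on $\CC$. We fix a sufficiently small $\epsilon>0$
and $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$. Constants do
not depend on $N$, which is assumed large. An event is \emph{overwhelming} if
it has probability $1-\cO(N^{-\infty})$.

\section{Quantization of tori and functions of commutators}
\label{qot}

\subsection{Review of the quantization}\label{basic}
The matrix $a_N$ is the restriction of the Weyl quantization $a^w(x,hD)$ to
distributions which are periodic in position and in momentum. We use the
following facts from \cite[\S2]{CZ}. Put $e_\bk(w)=e^{2\pi i\la\bk,w\ra}$,
$\bk\in\ZZ^{2n}$. The matrices $(e_\bk)_N$ are unitary, $a_N^*=\bar a_N$, and
$a_Nb_N=(a\#b)_N$, where
\begin{equation}\label{eq:basic}
e_\bk\#b=e_\bk\,b(\,\cdot+\pi h\mathsf J\bk),\qquad
\tau(a_N)=\int a\,dw+\sum_{\bk\ne0}\pm\,\hat a(N\bk),
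\end{equation}
and $\mathsf J$ is the matrix of the symplectic form. In particular
$\|a_N\|\le C\|a\|_{C^{2n+1}}$. Taylor's formula gives
\begin{equation}\label{eq:moyal}
a\#b\sim ab+\frac h{2i}\{a,b\}+\cdots.
\end{equation}
The term of order $h^j$ has $j$ derivatives on each factor. The remainder
after $J$ terms is bounded in $C^l$ by
$Ch^J\|a\|_{C^{J+l+2n+1}}\|b\|_{C^{J+l+2n+1}}$.

\subsection{Functions of iterated commutators}
The calculus below combines Anderson's Weyl functional calculus \cite{An} with
free nilpotent Lie algebras, in the spirit of Rothschild and Stein \cite{RS}.
Its formal product is that of Gutt \cite{Gu}.

Let $\mathfrak n\simeq\RR^\nu$ be the free nilpotent Lie algebra of a large
step $m$ on generators $E_1,E_2$. Choose a basis $E_1,\dots,E_\nu$ of brackets
$[E_{i_1},[E_{i_2},\dots]]$ of the generators, with $E_3=[E_1,E_2]$. Let $m_j$
be the length of $E_j$. Put $X_1=(\Re f)_N$, $X_2=(\Im f)_N$, and define $X_j$
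by replacing each bracket in $E_j$ by $\frac ih[\cdot,\cdot]$. Then
$X_j=(f_j)_N$, where $f_j$ is real, is bounded in $C^\infty$, and differs by
$\cO(h)$ from the corresponding iterated Poisson bracket. We write
$\bff=(f_1,\dots,f_\nu)$ and $b=\{\Re f,\Im f\}$, and note that
\begin{equation}\label{eq:comm}
A^*A-AA^*=2hX_3,\qquad f_3=b+\cO(h).
\end{equation}

For a Schwartz function $F(y)=\int e^{i\theta\cdot y}\check F(\theta)\,d\theta$
on $\RR^\nu$ define
\[
\Op(F)=\int e^{i\theta\cdot X}\check F(\theta)\,d\theta .
\]
For complex $\theta$ we have
$\|e^{i\theta\cdot X}\|\le\exp\sum|\Im\theta_j|\,\|X_j\|$. By the
Paley--Wiener theorem, the distribution $F\mapsto\Op(F)$ is therefore
supported in a ball $|y|<R_0$ independent of $N$, and it extends to all smooth
$F$. We take $R_0>\sup|f|$. We have $\Op(F)^*=\Op(\bar F)$ and
$\Op(G(y_j))=G(X_j)$.

Write $\zeta=y_1+iy_2$. The symbol classes depend on a point $z$ in a bounded
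subset of $\CC$, a number $\sigma>0$ and a $1$-Lipschitz function
$\alpha:\CC\to(0,C]$, subject to
\begin{equation}\label{eq:adm}
\sigma\le h^\epsilon,\qquad h/(\sigma\alpha)\le h^\epsilon .
\end{equation}
Put
\[
\alpha_j=\alpha\,(\sigma\alpha/h)^{m_j-1},\qquad
\omega(\zeta)=|\zeta-z|+\alpha(\zeta).
\]
We say that $F\in S^l$ if $F$ is supported where $|\zeta|\le C$ and
$|y_j|\le C\alpha_j(\zeta)$ for all $j\ge3$, and
\[
|\partial^\gamma F(y)|\le C_\gamma\,\omega(\zeta)^l
\prod_j\alpha_j(\zeta)^{-\gamma_j}.
\]
Only orders $|l|\le4$ will occur. The sign $\equiv$ means equality up to
$\cO(h^K)$ in norm, where $K$ can be made as large as we wish by taking $m$
large.

\begin{lem}\label{l:comp}
Let $F\in S^l$, $G\in S^{l'}$. Then $\|\Op(F)\|\le Ch^{-6}$ and
\begin{equation}\label{eq:comp}
\Op(G)\Op(F)\equiv\Op\big(GF+\sigma R(G,F)\big),\qquad R(G,F)\in S^{l+l'}.
\end{equation}
Here $R$ is a bidifferential operator, independent of $z$, each term of which
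differentiates both arguments. The formula also holds, with $l'=1$, for
$G=\zeta-z$ and $G=\overline{\zeta-z}$, that is, for $\Op(G)=A-z$ and
$(A-z)^*$.
\end{lem}

\begin{proof}
\emph{Step 1: an approximate group law.}
Fix $\zeta_0$, let $y^0=(\Re\zeta_0,\Im\zeta_0,0,\dots,0)$, and put
\[
\tilde y_j=(y_j-y_j^0)/\alpha_j(\zeta_0),\qquad
\tilde X_j=(X_j-y_j^0)/\alpha_j(\zeta_0),\qquad
\pi(\theta)=i\theta\cdot\tilde X .
\]
If $m_i+m_j\le m$, then $\frac ih[X_i,X_j]$ is given exactly by the structure
constants of $\mathfrak n$. Otherwise $[X_i,X_j]=\cO(h)$ and \eqref{eq:adm}
give $[\tilde X_i,\tilde X_j]=\cO(\varepsilon_m)$, where
$\varepsilon_m=h^{\epsilon(m-1)-1}$. Hence
\[
[\pi(\theta),\pi(\theta')]=\sigma\pi([\theta,\theta'])+\cO(\varepsilon_m).
\]
In this step the constants may grow polynomially in the Lie algebra variables.
Duhamel's formula and unitarity give
$e^{\pi(Z)}\pi(W)e^{-\pi(Z)}=\pi(e^{\sigma\ad Z}W)+\cO(\varepsilon_m)$.

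Let $\circ$ be the Campbell--Hausdorff product for the bracket
$\sigma[\cdot,\cdot]$. The curve $Z(t)=(t\theta)\circ\theta'$ satisfies
$\int_0^1e^{s\sigma\ad Z}\dot Z\,ds=\theta$. Therefore
\[
\partial_te^{\pi(Z)}
=\int_0^1e^{s\pi(Z)}\pi(\dot Z)e^{-s\pi(Z)}ds\;e^{\pi(Z)}
=\pi(\theta)e^{\pi(Z)}+\cO(\varepsilon_m),
\]
and so
$e^{\pi(\theta)}e^{\pi(\theta')}=e^{\pi(\theta\circ\theta')}+\cO(\varepsilon_m)$.

\emph{Step 2: one chart.}
Let $F$ be bounded in $C_c^\infty$ as a function of $\tilde y$. Then
$\|\Op(F)\|\le\|\check F\|_{L^1}\le C$. Let
$G=\int e^{i\theta\cdot\tilde y}d\lambda(\theta)$, where all moments of
$|\lambda|$ are bounded. This includes $C_c^\infty$ functions of $\tilde y$
and of a single $\tilde y_j$. By Step 1,
$\Op(G)\Op(F)=\Op(G\star F)+\cO(\varepsilon_m)$, where
\[
G\star F(\tilde y)=\iint e^{i(\theta\circ\theta')\cdot\tilde y}
\check F(\theta')\,d\theta'd\lambda(\theta),\qquad
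(G\star F)^\vee(\theta'')=\int\check F\big((-\theta)\circ\theta''\big)\,
d\lambda(\theta).
\]
The group law is polynomial in $(\sigma,\theta,\theta')$. So the second
formula shows that $G\star F$ is a smooth function of $\sigma\in[0,1]$ with
values in the Schwartz space, with uniform bounds.

The polynomial $\theta\circ\theta'-\theta-\theta'$ takes values in
$[\mathfrak n,\mathfrak n]$ and vanishes if one of $\sigma,\theta,\theta'$
does. By the first formula, the Taylor series of $G\star F$ is thus
$GF+\sum_{j\ge1}\sigma^jB_j(G,F)$. The $B_j$ are bidifferential operators
which differentiate both arguments and have coefficients polynomial in
$\tilde y_3,\dots,\tilde y_\nu$. Written in the variables $y$, the operator
$\sigma^jB_j$ does not depend on $\zeta_0$, because the dilation carries
$\sigma[\cdot,\cdot]$ to $h[\cdot,\cdot]$. We put
$R=\sum_{1\le j<J}\sigma^{j-1}B_j$ with $J$ large.

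\emph{Step 3: summation.}
A partition of unity in $\zeta$ splits $F$ and $G$ into $\cO(h^{-2})$ pieces,
supported over discs $|\zeta-\zeta_a|\le\alpha(\zeta_a)/100$. After division
by a power of $\omega(\zeta_a)\ge h$, each piece is bounded in $C_c^\infty$ in
its own chart. This gives the norm bound.

Consider pieces $G_a$ and $F_{a'}$. If
$|\zeta_a-\zeta_{a'}|\le(\alpha(\zeta_a)+\alpha(\zeta_{a'}))/10$, the two
charts are comparable and Step 2 applies. Otherwise the real parts, say, of
the centres differ by more than $(\alpha(\zeta_a)+\alpha(\zeta_{a'}))/20$. Put
$\psi_a=\chi(40(y_1-\Re\zeta_a)/\alpha(\zeta_a))$. Step 2 and its adjoint give
\[
\Op(F_{a'})\equiv\psi_{a'}(X_1)\Op(F_{a'}),\qquad
\Op(G_a)\equiv\Op(G_a)\psi_a(X_1).
\]
As $\psi_a\psi_{a'}=0$, both sides of \eqref{eq:comp} are negligible for this
pair. Finally, in the chart of $F_a$ we have
$\tilde X_1\Op(F_a)\equiv\Op(\tilde y_1\psi_a)\Op(F_a)$, to which Step 2
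applies, and likewise for $\tilde X_2$. Since $\alpha\le\omega$, the last
assertion follows.
\end{proof}

\subsection{A trace formula}
The next lemma needs no assumption on the critical points of $f$. For
remainder estimates in terms of volumes at critical levels of a self-adjoint
operator, see Zielinski \cite{Zi}. The change of variables in the proof is
Tougeron's \cite{To}.

\begin{lem}\label{l:trace}
For $F\in S^l$,
\[
\tau(\Op F)=\int F(\bff(w))\,dw
+\cO\Big(\sigma\int_{\bff^{-1}(\supp dF)}\omega(f(w))^l\,dw\Big)+\cO(h^\infty).
\]
\end{lem}

\begin{proof}
We first show that, for $\vartheta$ in a fixed neighbourhood of $0\in\RR^\nu$,
\begin{equation}\label{eq:exp}
\tau(e^{i\vartheta\cdot X/h})
=\int e^{i\vartheta\cdot\bff(w)/h}\,\tilde a(w,\vartheta;h)\,dw+\cO(h^\infty),
\qquad \tilde a(w,0;h)=1,
\end{equation}
with $\tilde a$ bounded in $C^\infty_{w,\vartheta}$. Put
$q=\vartheta\cdot\bff$. We solve $\frac hi\partial_tu=q\#u$, $u|_{t=0}=1$, for
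$0\le t\le1$ by the WKB method, with $u=ae^{iS/h}$. By \eqref{eq:basic} and
Taylor's formula, the eikonal equation is
\[
\partial_tS=q(w+v),\qquad v=\tfrac12\mathsf J^t\nabla S,\qquad S|_{t=0}=0 .
\]
For small $\vartheta$ it has a smooth periodic solution
$S=\cO(|\vartheta|)$. The terms of $a\sim\sum h^ja_j$ solve linear transport
equations along the real vector field
$\partial_t-\frac12\la\mathsf J\nabla q(w+v),\nabla\ra$, and $a=1$ when
$\vartheta=0$. Duhamel's formula gives $u_N=e^{itq_N/h}+\cO(h^\infty)$. The
phases $S-\la\bk,w\ra$, $\bk\ne0$, are nonstationary, so
$\tau(u_N)=\int ae^{iS/h}dw+\cO(h^\infty)$.

Differentiate the eikonal equation in $w$, and write $\nabla q(w+v)-\nabla q(w)$
as a matrix times $v$. At fixed $w$ this gives a linear equation
$\partial_tv=M_1v+M_2\nabla q(w)$ with smooth matrices $M_i(t,w,\vartheta)$.
Hence $v=M_3\nabla q(w)$ with $M_3$ smooth. Now
\[
q(w+v)=q(w)+\la v,\nabla q(w)\ra+\la W(w,v)v,v\ra,\qquad
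W=\cO(|\vartheta|)\ \text{in }C^\infty .
\]
It follows that $S|_{t=1}=q+\la T_0\nabla q,\nabla q\ra$ with $T_0$ smooth. For
small $\vartheta$ the implicit function theorem gives a smooth solution $T$ of
$T+T^tW(w,T\nabla q)T=T_0$. Then $S|_{t=1}=q(w+T\nabla q)$. The map
$w\mapsto w+T\nabla q$ is a diffeomorphism of the torus, equal to the identity
for $\vartheta=0$. Changing variables proves \eqref{eq:exp}.

Expanding $\tilde a$ at $\vartheta=0$ we get, with bounded $c_\gamma$ and
$c_0=1$,
\[
\tau(e^{i\theta\cdot X})=\sum_{|\gamma|<J}(ih\theta)^\gamma
\int e^{i\theta\cdot\bff}c_\gamma\,dw+\cO(|h\theta|^J+h^J).
\]
This holds for all $\theta$, being trivial when $h\theta$ is not small.
Integrate it against the Fourier transforms of the pieces of $F$. Since
$h/\alpha_j\le\sigma$, the result is
\[
\tau(\Op F)=\sum_{|\gamma|<J}h^{|\gamma|}\int c_\gamma\,
(\partial^\gamma F)(\bff)\,dw+\cO(h^{-6}\sigma^J),
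\]
and $h^{|\gamma|}|\partial^\gamma F|\le C\sigma\omega^l$ for $\gamma\neq0$.
\end{proof}

\section{Two facts about random matrices}
\label{rmt}

Let $Q$ be a $d\times d$ standard complex Gaussian matrix. Distinct minors of
$Q$ are orthogonal in $L^2$, and those of size $l$ have second moment $l!$.
With the Cauchy--Binet formula this gives the well-known identity
\begin{equation}\label{eq:dual}
\EE|\det(S+\sqrt v\,Q)|^2=\sum_l l!\,v^l\,\mathsf e_{d-l}(S^*S)
=\int_0^\infty e^{-t}\det(S^*S+vt)\,dt,
\end{equation}
where the $\mathsf e_l$ are the elementary symmetric functions of the
eigenvalues. For formulas of this kind, including regularized inverse
determinants, see \cite{FK} and \cite[\S6]{MO}.

The first lemma is a deterministic equivalent in the sense of \cite{VZ}, with
an error of order $\log d$ for the unnormalized logarithm. The bound
\eqref{eq:sst} is standard; compare \cite{SST}.

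\begin{lem}\label{l:det}
Let $P$ be a matrix and $\Theta$ an orthogonal projection with $P^*P+\Theta>0$.
Put
\[
\Phi(P,\Theta)=\max_{1\le t\le d}\big(\log\det(P^*P+t\delta^2\Theta)-t\big).
\]
Then for $y>0$, with an absolute constant $C$,
\begin{align}
\PP\big(\|\Theta(P+\delta Q\Theta)^{-1}\|_\HS>y\big)&\le d^2(\delta y)^{-2},
\label{eq:sst}\\
\PP\big(\big|\log|\det(P+\delta Q\Theta)|^2-\Phi(P,\Theta)\big|>y\big)
&\le Cde^{-y/2}.\label{eq:conc}
\end{align}
\end{lem}

\begin{proof}
We may take $\Theta$ diagonal. As $P$ is injective on $\ker\Theta$, the matrix
is almost surely invertible. The norm of the $j$th row of the inverse is the
reciprocal of the distance from the $j$th column to the span of the others. If
$\Theta_{jj}=1$, this distance is at most $x$ with probability at most
$(x/\delta)^2$. A union bound gives \eqref{eq:sst}.

For \eqref{eq:conc} consider first $T=S+Q$, that is, $\delta=1$ and
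$\Theta=1$. The function $\log\det(S^*S+t)-t$ has derivative between $-1$ and
$d/t-1$. So \eqref{eq:dual} gives $\EE|\det T|^2\le Cde^\Phi$, which bounds the
upper tail. For $0<\varepsilon\le1$, Gaussian integration and the substitution
$u=v(1+|v|^2)^{-1/2}$ give
\begin{align*}
\EE\det(T^*T+\varepsilon)^{-1}
&=\pi^{-d}\int_{\CC^d}(1+|v|^2)^{-d}
e^{-\varepsilon|v|^2-|Sv|^2/(1+|v|^2)}\,dv\\
&=\pi^{-d}\int_{|u|<1}(1+|v|^2)e^{-\varepsilon|v|^2}e^{-|Su|^2}du
\le\frac{e^t}{\varepsilon\det(S^*S+t)}
\end{align*}
for every $t>0$. The left side is thus at most $\varepsilon^{-1}e^{-\Phi}$.
Also $\det(T^*T+\varepsilon)\le|\det T|^2\exp(\varepsilon\|T^{-1}\|_\HS^2)$.
By \eqref{eq:sst} and Markov's inequality,
\[
\PP(\log|\det T|^2<\Phi-y-1)\le d^2\varepsilon+\varepsilon^{-1}e^{-y},
\]
and we take $\varepsilon=e^{-y/2}/d$. In general, apply this to
$S=P(\delta\Theta_x)^{-1}$, where $\Theta_x=\Theta+x(1-\Theta)$. The bound is
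uniform in $S$, so we can let $x\to0$ and use Fatou's lemma.
\end{proof}

When the singular values have a gap, the expectation can be found more
precisely.

\begin{lem}\label{l:gap}
Let $s_1\le\dots\le s_d$ be the singular values of $S$, let $0\le k_0<d$, and
suppose that $\Xi=\sum_{j>k_0}s_j^{-2}\le1/2$. Then, with $c(k_0)$ depending
only on $k_0$,
\[
0\le\EE\log|\det(S+Q)|^2-c(k_0)-\sum_{j>k_0}\log s_j^2
\le2\sum_{j\le k_0}s_j^2+8(k_0+1)^2\,\Xi .
\]
\end{lem}

\begin{proof}
For a standard complex Gaussian $q$,
\[
\EE\log|q+a|^2-\EE\log|q|^2=\int_0^{|a|^2}\frac{1-e^{-t}}t\,dt
\in\big[0,\,2\log(1+|a|^2)\big].
\]
Conditioning on the other rows, we see that removing the mean $a$ of one row
lowers $\EE\log|\det|^2$ by an amount in $[0,2\log(1+|a|^2)]$. At the cost of
the first error term we may therefore assume that $S=0\oplus S_2$, with
$S_2={\rm diag}(s_j)_{j>k_0}$.

In block notation put $T=S_2+Q_{22}$. Then
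$\det(S+Q)=\det T\det(Q_{11}-Q_{12}T^{-1}Q_{21})$. Given $T$, each row of
$Q_{12}T^{-1}Q_{21}$ has mean square norm $k_0\|T^{-1}\|_\HS^2$. With
$c(k_0)=\EE\log|\det Q_{11}|^2$, the same observation gives
\[
0\le\EE\log|\det(S+Q)|^2-c(k_0)-\EE\log|\det T|^2
\le2k_0\,\EE\log(1+k_0\|T^{-1}\|_\HS^2).
\]
Let $Y=|\det T|^2/\det S_2^2$. Subharmonicity gives $\EE\log Y\ge0$, and
\eqref{eq:dual} gives $\EE Y\le\sum_l\Xi^l\le1+2\Xi$. So
$0\le\EE\log Y\le2\Xi$. The left side of \eqref{eq:dual} solves a heat
equation in $v$, and
$\sum_{i,j}\partial_{T_{ij}}\bar\partial_{T_{ij}}Y=Y\|T^{-1}\|_\HS^2$.
Differentiating at $v=1$ we get
$\EE(Y\|T^{-1}\|^2_\HS)\le\sum_ll\,\Xi^l\le4\Xi$. By Jensen's inequality,
\[
\EE\log(1+k_0\|T^{-1}\|_\HS^2)\le\log\EE\big(Y+k_0Y\|T^{-1}\|_\HS^2\big)
\le(2+4k_0)\,\Xi. \qedhere
\]
\end{proof}

We pass from determinants to eigenvalues in the usual way. Fix
$g\in C^\infty(\CC;\RR)$ which is negative in $\Omega$, positive outside
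$\overline\Omega$, equal to the signed distance near $\partial\Omega$, and
constant near infinity, with $|\nabla g|\le1$. Covering $\partial\Omega$ by
$\cO(1/t)$ discs, we deduce from \eqref{eq:cond} that
\begin{equation}\label{eq:strip}
\mu\{|g|\le t\}\le Ct^{\kappa-1},\qquad t>0 .
\end{equation}
Let $U$ be a bounded neighbourhood of $\partial\Omega$ on which
\eqref{eq:cond} holds. For $z\in U$ and $h\le\eta\le1$, a dyadic decomposition
gives
\begin{equation}\label{eq:mom}
\int\frac{dw}{(|f-z|+\eta)^{2}}\le C\eta^{\kappa-2}\log N,\qquad
\int\frac{dw}{(|f-z|+\eta)^{l}}\le C\eta^{\kappa-l},\quad l>2 .
\end{equation}
For small $r$ choose smooth functions $\varphi_\pm$ with
\begin{equation}\label{eq:test}
\one_{\{g<-r/2\}}\le\varphi_-\le\one_\Omega\le\varphi_+\le\one_{\{g<r/2\}},
\qquad\|\nabla\varphi_\pm\|_{L^1}+r\|\Delta\varphi_\pm\|_{L^1}\le C .
\end{equation}
Then $\int\varphi_\pm d\mu=\mu(\Omega)+\cO(r^{\kappa-1})$. Suppose that
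$(A-z)^*(A-z)+\Theta>0$ for $|g(z)|\le r/2$. The difference in
\eqref{eq:conc} is $\cO(\log N)$ in every $L^j(\PP)$. The inequalities of
Minkowski and Markov show that, on an overwhelming event,
\begin{equation}\label{eq:girko}
\int\varphi_\pm\,d\mu_{A+\delta Q\Theta}
=\frac1{4\pi d}\int\Delta\varphi_\pm(z)\,\Phi(A-z,\Theta)\,d\cL(z)
+\cO(h^{n-\epsilon}/r).
\end{equation}

\section{Reduction to a perturbation of small rank}
\label{rank}

In this section we prove

\begin{prop}\label{p:A}
Let $k\ge2$ be an integer with $1/k\le\kappa-1\le1/(k-1)$. If $n=1$, assume
that $\kappa=1+1/k$. Then, on an overwhelming event,
\[
\mu_M(\Omega)=\mu(\Omega)+\cO(h^{\beta_k-4\epsilon}),\qquad
\beta_k=\min\Big(\frac{k(\kappa-1)}{k+1},\frac1k\Big).
\]
\end{prop}

We use the calculus of \S\ref{qot} with $m\ge k$ and
\[
\sigma=h^\epsilon,\qquad\tilde h=h/\sigma,\qquad r=\tilde h^{k/(k+1)},\qquad
\alpha=(g^2+r^2)^{1/2}.
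\]
Then \eqref{eq:adm} holds and
$|\partial^\gamma\alpha|\le C_\gamma\alpha^{1-|\gamma|}$. The part of phase
space which the calculus cannot assign to one side of $\partial\Omega$ is
\[
\cB=\big\{w:\ |g(f(w))|\le8r\ \text{ or }\
|f_j(w)|\ge\alpha_j(f(w))\text{ for some }j\ge3\big\}.
\]
The exponent comes from its volume.

\begin{lem}\label{l:vol}
$\vol\cB=\cO(h^{\beta_k-3\epsilon})$.
\end{lem}

\begin{proof}
Let $V_1,V_2$ be the Hamilton vector fields of $f_1,f_2$. For a word
$I=(i_1,\dots,i_l)$ in $\{1,2\}$ put $f_I=V_{i_1}\cdots V_{i_{l-1}}f_{i_l}$,
and let
\[
\varrho(w)=\max_{2\le|I|\le m}\big(\tilde h^{|I|-1}|f_I(w)|\big)^{1/|I|}.
\]
Since $\alpha_j\ge r\gg h$, the inequality $|f_j|\ge\alpha_j(f)$ with $j\ge3$
implies $\alpha(f)\le2\varrho$. So $\cB$ is covered by $\{|g(f)|\le8r\}$,
which has volume $\cO(r^{\kappa-1})$, and by $\cO(\log N)$ sets
\[
\cB_\rho=\{\rho/2\le\varrho\le\rho,\ |g(f)|\le2\rho\},\qquad
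r\le\rho\le C\tilde h^{1/2}.
\]
Put $\ell=\tilde h/\rho\le1$. On $\cB_\rho$ we have
$|f_I|\le\rho\ell^{1-|I|}$ for $2\le|I|\le m$, and at each point the reverse
inequality holds for some $I$, up to a factor $2^m$.

Hence $\cB_\rho$ is a union of boundedly many sets $E$, on each of which
\begin{equation}\label{eq:cross}
|\phi|\le2a,\qquad|V\phi|\ge ca/\ell,\qquad a=\rho\ell^{2-|I|}\ge h,
\end{equation}
for a fixed smooth function $\phi$ and some $V\in\{V_1,V_2\}$. If $|I|\ge3$,
we write $f_I=V\phi$ with $\phi$ a bracket of length $|I|-1$. If $|I|=2$, we
take $\phi=g(f)$ and use $|V_1\phi|^2+|V_2\phi|^2=b^2$, which holds near
$f^{-1}(\partial\Omega)$.

A trajectory of $V$ satisfies \eqref{eq:cross} for a set of times
$t\in[-1,1]$ of measure $\cO(h^{-\epsilon}\ell)$. Indeed, cut $[-1,1]$ into
intervals of length about $h^\epsilon$. On each of them $\phi$ is within
$\cO(h^2)$, in $C^1$, of a polynomial of bounded degree. On an interval where
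that polynomial is monotone, the set where its modulus is at most $3a$ and
that of its derivative is at least $ca/2\ell$ has measure $\cO(\ell)$. Since
the flow preserves volume, Fubini's theorem gives
\begin{equation}\label{eq:flow}
\vol E\le Ch^{-\epsilon}\,\frac\ell T\,
\vol\bigcup_{|t|\le T}\exp(tV)E,\qquad0<T\le1 .
\end{equation}

If $\rho\ge\tilde h^{(k-1)/k}$, take $T=1$ to get
$\vol E\le Ch^{-\epsilon}\tilde h^{1/k}$. Otherwise take
$T=\rho\ell^{1-k}$, which lies in $[\ell,1]$. For $w\in E$ and $|t|\le T$,
Taylor's formula gives
\[
|g(f(\exp(tV)w))|\le C\sum_{j=0}^{k-1}\rho\,(T/\ell)^j+CT^k\le CT^k .
\]
By \eqref{eq:strip} and \eqref{eq:flow},
$\vol E\le Ch^{-\epsilon}\ell\,T^{k(\kappa-1)-1}$. The quantity
$\ell\,T^{k(\kappa-1)-1}$ is a monomial in $\rho$. It equals
$\tilde h^{k(\kappa-1)/(k+1)}$ at $\rho=r$ and $\tilde h^{1/k}$ at
$\rho=\tilde h^{(k-1)/k}$. So it is at most $\tilde h^{\beta_k}$ in between.
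\end{proof}

Define real symbols in $S^0$ by
\begin{align*}
c_\pm&=\one_{\{\pm g>0\}}\big(1-\chi(g/4r)\big)\chi(|\zeta|/R_0)
\prod_{j\ge3}\chi(y_j/\alpha_j),\\
\tilde c&=\big(1-\chi(g/r)\big)\chi(|\zeta|/4R_0)
\prod_{j\ge3}\chi(y_j/4\alpha_j).
\end{align*}
Note that $\tilde c=1$ near $\supp c_\pm$. Put
\[
C_\pm=\Op(c_\pm),\qquad\tilde C=\Op(\tilde c),\qquad
\Theta=\one_{(-\infty,1/2)}(\tilde C),\qquad M'=A+\delta Q\Theta .
\]

Let $|g(z)|\le r/2$ and let $F_0$ be one of $c_\pm,\tilde c$. On its support
$|\zeta-z|\ge\alpha(\zeta)/3$. So
$F_{l+1}=R(\zeta,F_l/(\zeta-z))$ defines symbols in $S^0$ supported in
$\supp F_0$. For $J$ large, Lemma \ref{l:comp} gives
\begin{equation}\label{eq:para}
(A-z)\Op(e_z)\equiv\Op(F_0),\qquad
e_z=\sum_{l<J}\frac{(-\sigma)^lF_l}{\zeta-z}\in S^{-1}.
\end{equation}
The difference $e_z-F_0/(\zeta-z)$ is a combination of the powers
$(\zeta-z)^{-l}$, $l\ge2$, with coefficients independent of $z$.

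Take $F_0=\tilde c$, apply the same construction to $(A-z)^*$, and pass to
adjoints. By Lemmas \ref{l:comp} and \ref{l:trace} and \eqref{eq:mom}, we
obtain matrices $D_z$ with
\begin{equation}\label{eq:left}
\tilde C\equiv D_z(A-z),\qquad\|D_z\|_\HS^2\le Cd\,r^{\kappa-2}\log N .
\end{equation}
Since $1-\Theta\le4\tilde C^2$, it follows that
\begin{equation}\label{eq:coer}
\|v\|\le2\|\Theta v\|+Ch^{-n-1}\|(A-z)v\|,\qquad|g(z)|\le r/2 .
\end{equation}

\begin{lem}\label{l:swap}
On an overwhelming event,
$\int\varphi_\pm\,d(\mu_M-\mu_{M'})=\cO(r^{\kappa-1}+h^{n-\epsilon}/r)$.
\end{lem}

\begin{proof}
Let $P=A-z$ with $|g(z)|\le r/2$. Let $\eta^2=t\delta^2$, $1\le t\le d$, so
that $\eta\le1/N$. Put $T=P^*P+\eta^2\Theta$. By \eqref{eq:coer}, $\|T^{-1}\|$
is bounded by a power of $N$ depending only on $n$ and $p$. Also
$\|PT^{-1/2}\|\le1$. Hence
\begin{align*}
0\le\log\det(P^*P+\eta^2)-\log\det T
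&\le\eta^2\tr\big((1-\Theta)T^{-1}\big)\\
&\le4\eta^2\|\tilde CT^{-1/2}\|_\HS^2\le8\eta^2\big(\|D_z\|_\HS^2+1\big).
\end{align*}
By \eqref{eq:left}, $\Phi(P,1)-\Phi(P,\Theta)=\cO(d\,r^\kappa)$. Now apply
\eqref{eq:girko} to $M$ and to $M'$.
\end{proof}

The eigenvalues of $M'$ can be counted with approximate spectral projections,
as Tulovski\u\i\ and Shubin \cite{TS} did in the self-adjoint case.

\begin{lem}\label{l:riesz}
Let $\Omega'$ be one of the sets $\{g<\pm r/2\}$. On an overwhelming event,
$\mu_{M'}(\Omega')=\mu(\Omega)+\cO(h^{\beta_k-4\epsilon})$.
\end{lem}

\begin{proof}
Fix $K_0$. The event $\|Q\|\le2d$ is overwhelming. On it, \eqref{eq:coer}
bounds $\|(M'-z)^{-1}\|$ by a fixed power of $N$ times
$1+\|\Theta(M'-z)^{-1}\|$. By \eqref{eq:sst} this last quantity has
expectation $\cO(d/\delta)$. So with probability $1-\cO(N^{-K_0})$,
\begin{equation}\label{eq:res}
\|Q\|\le2d,\qquad\int_{\partial\Omega'}\|(M'-z)^{-1}\|\,|dz|\le N^{K_1}.
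\end{equation}
Here $K_1$ depends on $K_0,n,p$ but not on $m$. We choose $m$ so that the
errors in $\equiv$ are $\cO(h^{K_1+n+2})$, and assume \eqref{eq:res}. In
particular $M'$ has no eigenvalue on $\partial\Omega'$.

Take $F_0=c_\pm$ in \eqref{eq:para}. As $\tilde c=1$ near $\supp e_z$, we have
$(1-\tilde C)\Op(e_z)\equiv0$. Since $\Theta\le4(1-\tilde C)^2$, also
$\Theta\Op(e_z)\equiv0$. Therefore $(M'-z)\Op(e_z)=C_\pm+\cO(h^{K_1+2})$. Let
$\Pi=-\frac1{2\pi i}\int_{\partial\Omega'}(M'-z)^{-1}dz$ be the spectral
projection. By the residue theorem,
$-\frac1{2\pi i}\int_{\partial\Omega'}e_z\,dz$ equals $c_-$ for $F_0=c_-$ and
$0$ for $F_0=c_+$. Thus
\[
\Pi C_-=C_-+\cO(h^2),\qquad(1-\Pi)C_+=C_++\cO(h^2).
\]
So the Hermitian matrix $C_-$ has at most $\rank\Pi$ eigenvalues of modulus
greater than $h$, and $C_+$ has at most $d-\rank\Pi$. Since $2x-x^2\le1$,
\[
\tau(2C_--C_-^2)-2h\le\mu_{M'}(\Omega')\le1-\tau(2C_+-C_+^2)+2h .
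\]
The symbol $2c_\pm-c_\pm^2-\sigma R(c_\pm,c_\pm)$ lies in $S^0$. For
$w\notin\cB$ it is constant near $\bff(w)$, with value
$\one_{\{\pm g(f(w))>0\}}$. Lemma \ref{l:trace} gives
$\tau(2C_\pm-C_\pm^2)=\mu\{\pm g>0\}+\cO(\vol\cB+h)$. Lemma \ref{l:vol}
finishes the proof, the extra factor $h^{-\epsilon}$ absorbing the dependence
of the constants on $K_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:A}]
Combine \eqref{eq:test} with Lemmas \ref{l:swap} and \ref{l:riesz}. We have
$r^{\kappa-1}\le h^{\beta_k-\epsilon}$. The term $h^{n-\epsilon}/r$ is at most
$h^{1-\epsilon}$ if $n\ge2$. If $n=1$ it is at most
$h^{1/(k+1)-\epsilon}=h^{\beta_k-\epsilon}$.
\end{proof}

\section{Reduction to a deterministic potential}
\label{det}

Where $b\neq0$, the method of \S\ref{rank} loses a strip of width $h^{1/2}$,
so it cannot give $\beta>1/2$. We now show that the contribution of this
region cancels. All estimates are uniform for $z\in U$. Put
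\[
P=A-z,\quad H=P^*P,\quad f_z=f-z,\quad q=|f_z|^2+\eta^2,\quad
\chi_\lambda=\chi(X_3/\lambda),
\]
\[
L_\eta(z)=\tfrac12\tau\log(H+\eta^2),\qquad
L^0_\eta(z)=\tfrac12\int\log q\,dw .
\]
Then $\Delta L_0^0=2\pi\mu$ and
\begin{equation}\label{eq:grad}
-2\partial_{\bar z}(L_\eta-L^0_\eta)
=\tau\big(P(H+\eta^2)^{-1}\big)-\int f_z\,q^{-1}dw .
\end{equation}
Let $Pv_j=s_ju_j$, $P^*u_j=s_jv_j$ be a singular value decomposition. We call
$s_j$ \emph{tiny} if $s_j<h^{p+10}$, and write $\sum'$ for sums over the other
singular values.

\subsection{Small singular values}
We begin with the region where the commutator is small.

\begin{lem}\label{l:cl}
Let $0<\eta\le1$, $h^{2/3}/\eta\le\sigma\le h^\epsilon$ and
$\lambda=\sigma\eta^2/h$. Then
\begin{align}
\tau\big((H+\eta^2)^{-2}\chi_\lambda\big)&=\cO(\eta^{\kappa-4}),\label{eq:cla}\\
\tau\big(P(H+\eta^2)^{-2}\chi_\lambda\big)
&=\int f_z\,q^{-2}\chi(b/\lambda)\,dw+\cO(\sigma\eta^{\kappa-3}).\label{eq:clb}
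\end{align}
\end{lem}

\begin{proof}
Use the calculus with the constant function $\alpha=\eta$. Then
\eqref{eq:adm} holds, $\alpha_3=\lambda$, and
$\alpha_j\ge\eta h^{-2/3}\ge h^{-\epsilon}$ for $j\ge4$. By the support
property of $\Op$, we have $\chi_\lambda=\Op(F)$ with
\[
F=\chi(|\zeta|/R_0)\prod_{j\ge3}\chi(y_j/\alpha_j)\in S^0.
\]
Put $\tilde q=|\zeta-z|^2+\eta^2$. For $G\in S^l$, Lemma \ref{l:comp} gives
$(H+\eta^2)\Op(G/\tilde q)\equiv\Op(G+\sigma G')$ with $G'\in S^l$. By
iteration, $(H+\eta^2)^{-1}\Op(G)\equiv\Op(G/\tilde q+\sigma G'')$ with
$G''\in S^{l-2}$. The two operators in the lemma therefore have symbols in
$S^{-4}$ and in $(\zeta-z)F\tilde q^{-2}+\sigma S^{-3}$. Apply Lemma
\ref{l:trace} and \eqref{eq:mom}. We may replace $f_3$ by $b$ because
$h/\lambda\le\sigma$.
\end{proof}

We shall use two standard consequences of $\ad_{X_3}^jP=\cO(h^j)$, obtained
from Fourier inversion and the Taylor expansion of
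$e^{itX_3/\lambda}Pe^{-itX_3/\lambda}$. First,
\begin{equation}\label{eq:lip}
\|[P,G(X_3/\lambda)]\|\le Ch/\lambda\qquad\text{if }\widehat{G'}\in L^1.
\end{equation}
Second, $G(X_3/\lambda)P\tilde G(X_3/\lambda)=\cO((h/\lambda)^\infty)$ if
$G',\tilde G'\in C_c^\infty$ and $G,\tilde G$ have disjoint supports. Both
statements also hold for $P^*$.

\begin{lem}\label{l:loc}
Let $\eta\ge h^{2/3}$ and $\lambda=h^{-1-\epsilon}\eta^2$. If $s_j\le\eta$ is
not tiny, then $\one_{\{|X_3|\ge\lambda\}}v_j$ and
$\one_{\{|X_3|\ge\lambda\}}u_j$ are $\cO(h^\infty)$. Moreover,
\begin{equation}\label{eq:sum}
\frac1d{\sum}'(s_j^2+\eta^2)^{-1}\le Ch^{-3\epsilon}\eta^{\kappa-2},
\qquad h^{2/3}\le\eta\le1 .
\end{equation}
\end{lem}

\begin{proof}
Drop the index $j$ and put $\Lambda=h\lambda$. Then $s^2\le h^\epsilon\Lambda$,
$h/\lambda\le h^\epsilon\Lambda^{1/2}$ and $h/\lambda\le h^{2/3}$. Choose
smooth functions $0\le G_i\le1$, $i\ge0$, supported in $(1/2,\infty)$ and
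equal to $1$ on $[1,\infty)$, with $G_i=1$ near $\supp G_{i+1}$. Put
\[
\theta_i=G_i(X_3/\lambda),\qquad
a_i=\|\theta_iv\|+\Lambda^{-1/2}\|\theta_iPv\|\le2 .
\]
Let $\theta=\theta_{i+1}$. By \eqref{eq:comm}, $H\ge2hX_3$. So, up to
$\cO(h^\infty)$,
\begin{align*}
\Lambda^{1/2}\|\theta v\|&\le\|P\theta v\|
\le\|\theta Pv\|+Ch^\epsilon\Lambda^{1/2}a_i,\\
\|\theta Pv\|^2&=s^2\|\theta v\|^2+\la[P^*,\theta^2]Pv,v\ra
\le Ch^\epsilon\Lambda a_i^2 .
\end{align*}
Thus $a_{i+1}\le Ch^{\epsilon/2}a_i+\cO(h^\infty)$. Hence $v$ and $Pv$ are
$\cO(h^\infty)$ on the spectral subspace $X_3\ge\lambda$. So is $u=Pv/s$,
because $s$ is not tiny. For $X_3\le-\lambda$, exchange $(P,v)$ with $(P^*,u)$
and use $PP^*\ge-2hX_3$.

In particular $\la\chi_\lambda v,v\ra\ge1/2$. Apply \eqref{eq:cla} with
$h^{-\epsilon}\eta$ in place of $\eta$ and with $\sigma=h^\epsilon$, which
gives the same $\lambda$. It shows that at most $Cd(h^{-\epsilon}\eta)^\kappa$
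singular values below $\eta$ are not tiny. (This is trivial if
$h^{-\epsilon}\eta>1$.) Dyadic summation gives \eqref{eq:sum}.
\end{proof}

The cancellation is expressed by a virial identity and its classical
counterpart.

\begin{lem}\label{l:vir}
Let $\lambda>0$. If $s_j$ is not tiny, then
\begin{equation}\label{eq:vir}
|\la(1-\chi_\lambda)Pv_j,v_j\ra|\le Ch^{-\epsilon}\lambda^{-2}(s_j^2+h^{4/3}).
\end{equation}
Also
$\big|\int f_z\,q^{-2}(1-\chi(b/\lambda))\,dw\big|\le C\lambda^{-2}\int q^{-1}dw$.
\end{lem}

\begin{proof}
Let $G(x)=(1-\chi(x))/x$ and $W=G(X_3/\lambda)/(2h\lambda)$. By
\eqref{eq:comm}, $[H,P]=2hX_3P$, so $W[H,P]=(1-\chi_\lambda)P$. Since $v=v_j$
is an eigenvector of $H$, we have $\la[H,WP]v,v\ra=0$. This says that
\[
\la(1-\chi_\lambda)Pv,v\ra=-\la[P,W]Pv,Pv\ra-\la[P^*,W]P^2v,v\ra .
\]
By \eqref{eq:lip} the commutators are $\cO(\lambda^{-2})$. Next,
$\|P^2v\|=s\|Pu\|$. Lemma \ref{l:loc} with $\eta=\max(s,h^{2/3})$ gives
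\[
\|Pu\|^2=s^2+2h\la X_3u,u\ra\le Ch^{-\epsilon}(s^2+h^{4/3}).
\]
This proves \eqref{eq:vir}. For the second claim use
$\int\{q,G(b/\lambda)f_z\}\,q^{-2}dw=0$, together with $\{q,f_z\}=2ibf_z$ and
$\{q,G(b/\lambda)\}=\cO(|f_z|/\lambda)$.
\end{proof}

\subsection{The case $n\ge2$}

\begin{prop}\label{p:B}
Let $n\ge2$ and $r=h^{2/3-\epsilon}$. On an overwhelming event,
\[
\mu_M(\Omega)=\mu(\Omega)+\cO(h^{-4\epsilon}r^{\kappa-1}).
\]
\end{prop}

\begin{proof}
For $r\le\eta\le1$ take $\sigma=h^{2/3}/\eta$ in Lemma \ref{l:cl}, so that
$\lambda^{-2}=h^{2/3}\eta^{-2}$. Write $1=\chi_\lambda+(1-\chi_\lambda)$. We
use \eqref{eq:clb} for the first part. For the second we compute the trace in
the basis $v_j$ and use Lemma \ref{l:vir}, \eqref{eq:sum} and \eqref{eq:mom}.
Tiny singular values contribute at most $h^{10}\eta^{-4}$. The result is
\[
\tau\big(P(H+\eta^2)^{-2}\big)-\int f_z\,q^{-2}dw
=\cO(h^{2/3-4\epsilon}\eta^{\kappa-4}).
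\]
The left side is minus the derivative of \eqref{eq:grad} with respect to
$\eta^2$. At $\eta=1$, \eqref{eq:grad} is $\cO(h)$ by \eqref{eq:moyal}.
Integrating, we get
\begin{equation}\label{eq:Lr}
\nabla(L_r-L_r^0)=\cO(h^{-4\epsilon}r^{\kappa-1}).
\end{equation}
By \eqref{eq:cond} we also have $L_r^0-L_0^0=\cO(r^\kappa\log N)$.

To go below the scale $r$, put $\mathsf n(z)=r^2\tau((H+r^2)^{-1})$. By
\eqref{eq:sum}, $\mathsf n$ differs from the proportion of tiny singular
values by $\cO(h^{-3\epsilon}r^\kappa)$, and
\[
|\partial_{\bar z}\mathsf n|\le\frac{r^2}d\sum_js_j(s_j^2+r^2)^{-2}
\le Ch^{-3\epsilon}r^{\kappa-1}.
\]
For $\delta\le\eta\le r$ we have
$0\le\log\frac{s^2+r^2}{s^2+\eta^2}\le C\frac{r^2\log N}{s^2+r^2}$. Using
\eqref{eq:sum} once more,
\[
L_\eta=L_r+\mathsf n\log(\eta/r)+\cO(h^{-4\epsilon}r^\kappa).
\]
This applies to $\eta=\delta\sqrt t$, $1\le t\le d$. Hence
\[
\frac{\Phi(P,1)}{2d}=L_r+\Psi(\mathsf n)+\cO(h^{-4\epsilon}r^\kappa),\qquad
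\Psi(x)=\max_{1\le t\le d}\Big(x\log\frac{\delta\sqrt t}r-\frac t{2d}\Big),
\]
and $\Psi$ has Lipschitz constant $\cO(\log N)$.

So on $U$ the difference $\Phi(P,1)/2d-L_0^0$ is the sum of a function with
gradient $\cO(h^{-4\epsilon}r^{\kappa-1})$ and a function of size
$\cO(h^{-4\epsilon}r^\kappa)$. Insert this in \eqref{eq:girko}, integrate the
first summand by parts, and use \eqref{eq:test}. The error $h^{n-\epsilon}/r$
is at most $h$, since $n\ge2$.
\end{proof}

\subsection{The case $n=1$}
Here the error in \eqref{eq:girko} is too large, and we use Lemma \ref{l:gap}
instead.

\begin{prop}\label{p:C}
Let $n=1$ and $b\ne0$ on $f^{-1}(\partial\Omega)$. Then
$\EE\mu_M(\Omega)=\mu(\Omega)+\cO(h^{1-6\epsilon})$.
\end{prop}

\begin{proof}
We may assume that $b\ne0$ on $f^{-1}(\overline U)$. Then $\overline U$
consists of regular values of $f$, and $\kappa=2$. The function $|f_z|^2+b^2$
is bounded below, so \eqref{eq:moyal} gives $H+X_3^2\ge c>0$. Lemma
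\ref{l:loc} with $\eta=h^{1/2+\epsilon}$ now shows that every singular value
below $h^{1/2+\epsilon}$ is tiny. Hence the number $k_0$ of tiny singular
values is locally constant on $U$, and $L'=d^{-1}\sum'\log s_j$ is smooth.

From now on let $\eta=h^{1/2-\epsilon}$. With $\sigma=h^\epsilon$ in
\eqref{eq:cla} we have $\chi_\lambda=1$, so $k_0\le Ch^{-2\epsilon}$. By
\eqref{eq:sum} at the scale $h^{2/3}$, $\sum's_j^{-2}\le Ch^{-1-3\epsilon}$.
As $p\ge3/2$, Lemma \ref{l:gap} with $S=P/\delta$ gives
\begin{equation}\label{eq:EL}
d^{-1}\EE\log|\det(M-z)|=L'(z)+(\text{locally constant})+\cO(h^2).
\end{equation}
By \eqref{eq:test} with $r=h$, it suffices to prove that
$\nabla(L'-L_0^0)=\cO(h^{1-6\epsilon})$.

For a small fixed $\lambda$, the bounds $H+X_3^2\ge c$ and \eqref{eq:lip} give
$\|\chi_\lambda v_j\|\le C\|P\chi_\lambda v_j\|\le C(s_j+h)$. With
\eqref{eq:vir}, this shows that $|\la Pv_j,v_j\ra|\le Ch^{-\epsilon}s_j^2$
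unless $s_j$ is tiny. Since
$-2\partial_{\bar z}L'=d^{-1}\sum's_j^{-2}\la Pv_j,v_j\ra$, we obtain from
\eqref{eq:sum} that
\[
|\nabla(L'-L_\eta)|\le\frac{Ch^{-\epsilon}}d{\sum}'\frac{\eta^2}{s_j^2+\eta^2}
+\cO(h)\le Ch^{1-6\epsilon}.
\]

For $a\in C^\infty(\TT^2)$, the measure $f_*(a\,dw)$ has a smooth density near
$\overline U$. In the integral of $a$ times an odd function of $f_z$, the
value of that density at $z$ cancels on a fixed disc around $z$, and we gain a
factor $|f_z|$. Applied to $\eta^2f_z|f_z|^{-2}q^{-1}$, this gives
$\nabla(L^0_\eta-L_0^0)=\cO(\eta^2\log N)$.

It remains to bound \eqref{eq:grad}. Let $\mathcal R_l$ consist of finite sums
of terms $a(w)f_z^{\,i}\bar f_z^{\,i'}q^{-i''}$ of degree $i+i'-2i''\ge-l$,
with $a$ bounded in $C^\infty$. Differentiation maps $\mathcal R_l$ to
$\mathcal R_{l+1}$. By \eqref{eq:moyal}, $(H+\eta^2)e_N$ has the symbol
$qe+\sum_{j\ge1}h^j\mathcal D_je$, where $\mathcal D_j$ maps $\mathcal R_l$ to
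$\mathcal R_{l+2j-2}$. Solving recursively, we find that $(H+\eta^2)^{-1}$ has
the symbol $\sum h^je_j$, with $e_0=1/q$ and $e_j\in\mathcal R_{2j+2}$. These
expansions are asymptotic because $h/\eta^2=h^{2\epsilon}$. By
\eqref{eq:basic}, the expansion of \eqref{eq:grad} is
$\sum_{j\ge1}h^j\int f_ze_j\,dw$. A term of $f_ze_j$ either has degree at
least $-2j$, or has degree $-2j-1$ and is $a$ times an odd function of $f_z$.
In both cases its integral is $\cO(\eta^{2-2j}\log N)$. Thus \eqref{eq:grad}
is $\cO(h\log N)$.
\end{proof}

\section{Proof of Theorem \ref{t:1}}
\label{pot}

For $n=1$ the hypothesis improves by itself.

\begin{lem}\label{l:one}
Let $n=1$, and let $k\ge1$ be the largest integer with $1+1/k\ge\kappa$. Then
\eqref{eq:cond} holds near $\partial\Omega$ with exponent $1+1/k$. If $k=1$,
then $b\ne0$ on $f^{-1}(\partial\Omega)$.
\end{lem}

\begin{proof}
Let $z_0=f(w_0)\in\partial\Omega$. If $df(w_0)=0$, the volume in
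\eqref{eq:cond} at $z_0$ is at least $ct$, which is impossible. So, say,
$d\Re f(w_0)\neq0$, and $f-z_0=t_1+iG(t_1,t_2)$ in suitable coordinates
centred at $w_0$. If $\partial_{t_2}^jG(0)=0$ for $1\le j\le k$, the volume is
at least $ct^{1+1/(k+1)}$, which is again impossible. Hence
$|\partial_{t_2}^jG|\ge c$ near $0$ for some $1\le j\le k$. For $k=1$ this
means that $b(w_0)\ne0$. By the standard sublevel estimate, the sets
$\{t_2:|G-x|\le t\}$ locally have length $\cO(t^{1/j})$, uniformly in $t_1$
and $x$. Compactness of $f^{-1}(\partial\Omega)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Since $0\le\mu_M(\Omega)\le1$, an estimate on an overwhelming event implies
the same estimate for the expectation. Recall also that $\epsilon$ is
arbitrarily small.

Let $n\ge2$. If $\kappa\ge3/2$, apply Proposition \ref{p:B}. If $\kappa<3/2$,
apply Proposition \ref{p:A}, in which $k\ge3$ and $\beta_k=\beta_*(\kappa)$.

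Let $n=1$, and let $k$ be as in Lemma \ref{l:one}. If $\kappa>3/2$, then $k=1$
and Proposition \ref{p:C} applies. Otherwise $k\ge2$, and Proposition
\ref{p:A} gives every $\beta<1/(k+1)$. By \eqref{eq:beta},
$\beta_*(\kappa)\le1/(k+1)$.
\end{proof}

\section{Proof of Theorem \ref{t:2}}
\label{opt}

Fix an integer $k\ge2$, an even integer $l\ge2$, and $0\le n'\le n-1$. Put
$\gamma=n'/l$ and $\kappa_0=1+1/k+\gamma$. We assume that $\kappa_0\le2$, and
that $\kappa_0<2$ if $k$ is odd. Let
\[
f=\exp\big(g_1(x_1)+g_2(x')+2\pi i\xi_1\big),\qquad
g_2=\frac1{4n}\sum_{i=2}^{n'+1}\sin^l\pi x_i,
\]
where $g_1=\sin^k\pi x_1$ for even $k$ and $g_1=\sin^k2\pi x_1$ for odd $k$.
The measure $\mu$ is rotation invariant, and for small $y$
\begin{equation}\label{eq:low}
\mu\{1\le|z|<e^y\}\ge cy^{\kappa_0-1}.
\end{equation}

Condition \eqref{eq:cond} holds near $|z|=1$ with exponent $\kappa_0$. To see
this we need $\vol\{|g_1+g_2-t|\le y\}\le Cy^{\kappa_0-1}$ for small $t$. For
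even $k$, use the local coordinates $\sin\pi x_i$. In these coordinates
$\{g_1+g_2\le t\}$ has volume $ct_+^{\kappa_0-1}$, which is a H\"older
function of order $\kappa_0-1$. For odd $k$, the same argument gives
$\vol\{|g_2-t|\le y\}\le Cy^\gamma$, while
\begin{equation}\label{eq:g1}
\vol\{x_1:|g_1-t|\le y\}\le Cy(|t|+y)^{1/k-1},\qquad|t|\le1/2 .
\end{equation}
We sum over dyadic values of $|g_2-t|$, using $1/k+\gamma<1$.

\begin{prop}\label{p:D}
Let $p\ge n+1/2$, $\rho=N^{-k/(k+1)}$ and $y=\rho/\log N$. Then
\[
\EE\mu_M\{1\le|z|<e^y\}=o(y^{\kappa_0-1}).
\]
\end{prop}

\begin{proof}
The matrix $f_N$ is the direct sum, over $j'\in\ZZ_N^{n-1}$, of the matrices
$e^{g_2(j'/N)}T$. Here $T$ is the weighted cyclic shift
\[
(Tv)_i=e^{a_i}v_{i+1},\qquad a_i=g_1\big((i+\tfrac12)/N\big),\qquad i\in\ZZ_N .
\]
We first study $T-z$ for $|z|=e^t$, $-1/2\le t\le\rho$. Its determinant is
$\pm(e^{\sum a_i}-z^N)$. Deleting a row and a column leaves, up to
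permutations, a direct sum of two triangular bidiagonal matrices. One has
diagonal $(e^{a_i})_{i\in I}$ for a cyclic interval $I$, and the other has
diagonal $-z$. So the $N^2$ minors have moduli
\[
e^{(N-1)t}W(I),\qquad W(I)=\exp\sum_{i\in I}(a_i-t),
\]
where $I$ is specified by a starting point and a length between $0$ and $N-1$.

\emph{Even $k$.} Here $W(\ZZ_N)\ge e^{cN}$, and
$W(I)/W(\ZZ_N)\le\exp\sum_i(t-a_i)_+\le C$ because $N\rho^{1+1/k}=1$. The
entries of $(T-z)^{-1}$ are therefore bounded. Thus
$\sum_js_j^{-2}\le CN^2$, and $\sum_j\log s_j$ is harmonic in $z$.

\emph{Odd $k$.} The weight is largest for the interval $I_+=\{a_i>t\}$, and
$W(I_+)\ge e^{cN}\max(1,W(\ZZ_N))$. So $s_1\le Ce^{-cN}$. In the two
bidiagonal matrices belonging to $I_+$, the diagonal entries dominate the
others in modulus, so their inverses have bounded entries. Interlacing gives
$\sum_{j\ge2}s_j^{-2}\le CN^2$. Computing the Hilbert--Schmidt norm of the
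adjugate matrix, we find
\[
\sum_{j\ge2}\log s_j=(N-1)t+\tfrac12\log Z(t)+\cO(e^{-cN}),\qquad
Z=\sum_IW(I)^2 .
\]
Now $(\log Z)''$ is four times the variance of $|I|$ for the weights
$W(I)^2/Z$. We claim that
\begin{equation}\label{eq:var}
(\log Z)''\le CD^2,\qquad D^2=N(|t|+\rho)^{1/k-1}.
\end{equation}
Note that $c\sqrt N\le D\le1/\rho$. By \eqref{eq:g1}, at most $CD$ indices
have $|a_i-t|\le1/D$. Hence $W(I)\le CW(I_+)e^{-|I\triangle I_+|/D}$. Within
distance $D$ of an endpoint of $I_+$,
\[
|a_i-t|\le C\big(|t|^{1-1/k}D/N+(D/N)^k\big)\le C/D,
\]
and so $Z\ge cD^2W(I_+)^2$. Both $I_+$ and its complement have at least $cN$
elements, so $\cO((j+1)^2)$ intervals satisfy $|I\triangle I_+|\le j$. These
three facts bound the mean of $|I\triangle I_+|^2$ by $CD^2$, which proves
\eqref{eq:var}.

Now apply Lemma \ref{l:gap} to $(f_N-z)/\delta$, for $|\log|z||\le\rho$. We
take $k_0=0$ for even $k$ and $k_0=N^{n-1}$ for odd $k$. Then
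$\Xi\le C\delta^2N^{n+1}\le CN^{-n}$, and
\[
d^{-1}\EE\log|\det(M-z)|=u(z)+\cO(N^{-2})
\]
with $u$ smooth. For even $k$, $\Delta u=0$. For odd $k$, \eqref{eq:var} gives
\[
\Delta u\le CN^{1-n}\sum_{j'}\big(g_2(j'/N)+\rho\big)^{1/k-1}
\le C\rho^{\kappa_0-2}.
\]
Here we used that, for $x\ge\rho$, the proportion of $j'$ with
$g_2(j'/N)\le x$ is $\cO(x^\gamma)$. Test against a smooth function
$0\le\varphi\le1$ which equals $1$ on the annulus, is supported in
$|\log|z||\le2y$, and has $\|\Delta\varphi\|_{L^1}\le C/y$. The expected mass
is at most $CN^{-2}/y$, plus $Cy\rho^{\kappa_0-2}$ if $k$ is odd. Both terms
are $o(y^{\kappa_0-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $k$ attain the minimum in \eqref{eq:beta}. If $k(\kappa-1)\le1$, take
$n'=0$. If $\kappa=2$, so that $k=2$, take $n'=1$ and $l=2$. In the remaining
cases choose $n'/l$ so that $\kappa_0\in[\kappa,2)$ is close to $\kappa$. Take
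any $n>n'$. In every case we can arrange that
\[
\kappa_0\ge\kappa,\qquad\beta_0:=\frac{k(\kappa_0-1)}{k+1}<\beta .
\]

It remains to find a fixed domain which detects Proposition \ref{p:D}. Choose
smooth functions $0\le\psi_j\le1$ on the circle, with disjoint supports, each
equal to $1$ on some arc. For a sequence $N_j$, let $y_j$ be the corresponding
values of $y$, and put
\[
\mathcal A_j=\{1\le|z|<e^{y_j}\},\qquad
B_j=\{1\le|z|<e^{y_j\psi_j(\arg z)}\}.
\]
By \eqref{eq:low}, $\mu(B_j)\ge c_jy_j^{\kappa_0-1}$ with $c_j>0$ depending
only on $\psi_j$ and $f$. If $N_1$ is large and the $N_j$ increase fast
enough, then $y_j\|\psi_j\|_{C^j}\le2^{-j}$ and
\[
\mu(B_j)\ge N_j^{-\beta_0-1/j},\qquad
\EE\mu_M(\mathcal A_j)\big|_{N=N_j}\le\tfrac18\mu(B_j),\qquad
\mu(\mathcal A_{j+1})\le\tfrac18\mu(B_j).
\]
For any choice of $\iota_j\in\{0,1\}$, the domain
\[
\Omega=\Big\{|z|<\exp\sum_j\iota_jy_j\psi_j(\arg z)\Big\}
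\]
is smooth and simply connected, and it satisfies \eqref{eq:cond}. At $N=N_j$,
\[
\big|\EE\mu_M(\Omega)-\mu(\Omega)-\big(\Delta_j-\iota_j\mu(B_j)\big)\big|
\le\tfrac14\mu(B_j),
\]
where $\Delta_j$ is the discrepancy of the domain built from
$\iota_1,\dots,\iota_{j-1}$ alone. Choose $\iota_j$ inductively so that
$|\Delta_j-\iota_j\mu(B_j)|\ge\frac12\mu(B_j)$. Then
$|\EE\mu_M(\Omega)-\mu(\Omega)|\ge\frac14N_j^{-\beta_0-1/j}$ at $N=N_j$ for
every $j$. Since $\beta>\beta_0$, \eqref{eq:tm} fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} R.F.V.~Anderson, {\em The Weyl functional calculus,}
J. Funct. Anal. {\bf 4} (1969), 240--267.

\bibitem{Be} N.~Bertoni, {\em A probabilistic Weyl law for quantized tori with
random potentials,} {\tt arXiv:2611.36359}.

\bibitem{CZ} T.J.~Christiansen and M.~Zworski, {\em Probabilistic Weyl laws
for quantized tori,} Comm. Math. Phys. {\bf 299} (2010), 305--334,
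{\tt arXiv:0909.2014}.

\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand, and M.~Zworski, {\em Pseudospectra
of semi-classical (pseudo)differential operators,} Comm. Pure Appl. Math.
{\bf 57} (2004), 384--415.

\bibitem{FK} Y.V.~Fyodorov and B.A.~Khoruzhenko, {\em On absolute moments of
characteristic polynomials of a certain class of complex random matrices,}
Comm. Math. Phys. {\bf 273} (2007), 561--599.

\bibitem{Gu} S.~Gutt, {\em An explicit $*$-product on the cotangent bundle of
a Lie group,} Lett. Math. Phys. {\bf 7} (1983), 249--258.

\bibitem{HS} M.~Hager and J.~Sj\"ostrand, {\em Eigenvalue asymptotics for
randomly perturbed non-selfadjoint operators,} Math. Ann. {\bf 342} (2008),
177--243.

\bibitem{MO} A.~Maltsev and M.~Osman, {\em Bulk universality for complex
non-Hermitian matrices with independent and identically distributed entries,}
{\tt arXiv:2310.11429}.

\bibitem{No} L.~No\"el, {\em Probabilistic Weyl law for twisted Toeplitz
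matrices with rough symbols,} {\tt arXiv:2604.07370}.

\bibitem{Ol} I.~Oltman, {\em A probabilistic Weyl-law for perturbed
Berezin-Toeplitz operators,} {\tt arXiv:2207.09599}.

\bibitem{RS} L.P.~Rothschild and E.M.~Stein, {\em Hypoelliptic differential
operators and nilpotent groups,} Acta Math. {\bf 137} (1976), 247--320.

\bibitem{SST} A.~Sankar, D.A.~Spielman, and S.-H.~Teng, {\em Smoothed analysis
of the condition numbers and growth factors of matrices,} SIAM J. Matrix Anal.
Appl. {\bf 28} (2006), 446--476.

\bibitem{To} J.-C.~Tougeron, {\em Id\'eaux de fonctions diff\'erentiables,}
Springer, 1972.

\bibitem{TS} V.N.~Tulovski\u\i\ and M.A.~Shubin, {\em On the asymptotic
distribution of eigenvalues of pseudodifferential operators in $\RR^n$,}
Mat. Sb. {\bf 92} (1973), 571--588.

\bibitem{V1} M.~Vogel, {\em The precise shape of the eigenvalue intensity for
a class of non-selfadjoint operators under random perturbations,}
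{\tt arXiv:1401.8134}.

\bibitem{V2} M.~Vogel, {\em Almost sure Weyl law for quantized tori,}
Comm. Math. Phys. {\bf 378} (2020), 1539--1585, {\tt arXiv:1912.08876}.

\bibitem{VZ} M.~Vogel and O.~Zeitouni, {\em Deterministic equivalence for
noisy perturbations,} {\tt arXiv:2001.09024}.

\bibitem{Zi} L.~Zielinski, {\em Sharp semiclassical estimates for the number
of eigenvalues below a degenerate critical level,} Asymptot. Anal. {\bf 53}
(2007), 97--123.

\end{thebibliography}
\end{document}
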